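# Causal Inference from a Single Kink: Identification by Diffuse Bunching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents who aim for a kink in a policy schedule usually land near it rather than on it. The bunching literature treats these optimization errors as an obstacle. We show that, when they are independent of agents' types, they identify causal effects on other outcomes from one cross-section under one schedule. No placebo group, instrument, rank invariance, or knowledge of the error distribution is needed. For a class of errors that includes a normal variable plus any independent light-tailed variable, the data point identify a nonparametric dose–response function, the distribution of individual effects among bunchers, and the separate assignment and transfer channels. Selection on intercepts and slopes is unrestricted, and so is the shape of the counterfactual density. With normal errors, the effect of moving the threshold is identified even though the elasticity is not. For linear responses we characterize exactly which error distributions guarantee identification. For arbitrary heterogeneous responses we give an explicit estimator and prove that it attains the minimax rate.

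## 1. Introduction

Tax brackets, reimbursement caps, and subsidy ceilings induce agents to bunch at a threshold. Since Saez (2010) and Chetty et al. (2011), the size of the bunch has been used to measure how the assignment variable $X$ responds to incentives. Deciding where the threshold should sit also requires knowing what that response does to health, investment, or some other outcome $Y$.

A single kink appears to be silent on this question. Blomquist et al. (2021) show that it does not identify the response of $X$ when the counterfactual density is unrestricted. Lu, Wang, and Xie (2024) point out a second failure: even with the response of $X$ known, observed outcomes mix treatment effects with selection. They restore identification with rank invariance and a placebo group whose density and outcome profiles match the focal group's up to level and slope.

This paper shows that the second failure can be overcome without outside data, and without resolving the first. Observed bunching is typically diffuse. A standard explanation is that each agent makes a plan and misses it by an independent error. All bunchers make the same plan, so among them the realized value of $X$ is randomly assigned. The difficulty is that nobody can be recognized as a buncher. Bunchers are mixed with agents who planned nearby values, those agents are selected in an unknown way, and the error distribution is unknown.

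We give three results.

1. **Point identification (Theorem 1).** Let outcomes consist of an unknown continuous function of $X$, plus individual intercepts, slopes, and transfer coefficients that may depend arbitrarily on the plan. For sufficiently smooth errors, the distribution of bunchers' causal effects is identified at every dose. With normal errors, so is the effect on the population mean of $Y$ of marginally moving the threshold.
2. **An exact criterion (Theorem 2).** For linear responses, one condition on the error distribution is necessary and sufficient for the bunchers' mean slope to be identified under every pattern of selection. Normal, logistic, uniform, and nondegenerate discrete errors satisfy it. Laplace errors and sharp bunching do not.
3. **Optimal estimation (Theorem 3).** With no functional form for individual responses, a regression on the excess mass, corrected by a jump term, attains the minimax rate. The rate is uniform in the sample size, the bunching mass, and the width of the diffuse window.

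These results rest on the independence of the error, a substantive assumption discussed in Section 6.

The paper contributes to three literatures. The first studies identification in bunching designs. Bertanha, McCallum, and Seegert (2023) and Goff (2022) bound the response of $X$ under shape restrictions, and Goff's bounds widen under optimization error. Song (2024) obtains point identification from an analytic counterfactual density. Huang (2026) derives minimax rates for the elasticity under sharp bunching. Moore (2021) shows that the bunching mass determines the behavioral revenue effect of a marginal threshold change. Our Corollary 1 is a counterpart for other outcomes.

The second uses bunching to learn about outcomes, and includes Diamond and Persson (2017) and Lu, Wang, and Xie (2024). The closest result is that of Caetano, Caetano, Goff, and Nielsen (2025). They identify an average marginal effect at a sharp bunching point. They require that bunchers be observed, that selection be smooth and keep one sign, and that idiosyncratic outcome variation be additive and independent. Effects at other doses require an analytic selection function. We place the independence assumption on the error in $X$ instead. Theorem 1 then needs no shape restriction on selection and delivers distributions of effects at all doses. The two sets of assumptions are not nested.

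The third treats noise as a source of identification. The idea that imprecise control randomizes treatment comes from Lee (2008) and underlies the regression kink design of Card et al. (2015). Eckles et al. (2020) exploit it directly, for a binary treatment and a known noise distribution. Ebbes et al. (2005) and Lewbel, Schennach, and Zhang (2020) use independent latent components to identify a constant linear effect without instruments. Schennach and Hu (2013) identify a nonparametric regression under independent measurement error. Here the treatment is continuous, the noise distribution is unknown, and effects are nonlinear, heterogeneous, and confounded.

Section 2 sets up the model. Sections 3 and 4 prove the identification results, and Section 5 treats estimation. Section 6 discusses scope, and Section 7 concludes.

## 2. Setup and Estimands

### 2.1 Policy environment and plans

Normalize the threshold to $x^*=0$. The payment schedule is
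$$T(x)=tx+\Delta t\,\max(x,0),\qquad \Delta t>0 .$$
Let $X_0$ and $X_1\le X_0$ be the values an agent would plan at marginal rates $t$ and $t+\Delta t$. Each has a density, and their joint law is otherwise unrestricted. With convex preferences, the plan under the kink is
$$X^*=\operatorname{median}(X_1,0,X_0).$$
The *bunchers* are the agents in the event $\mathcal B=\{X^*=0\}$. The theorems use only the following feature of this model.

**Assumption 1 (Bunching in plans).** The law of $X^*$ consists of an atom of unknown mass $B>0$ at zero and an absolutely continuous part.

Every such law arises from a kink with a constant response $X_0-X_1=\Delta$, for every $\Delta>0$. To see this, shift the positive plans up by $\Delta$ and spread the bunchers uniformly over $[0,\Delta]$. This is the argument of Blomquist et al. (2021), and the response of $X$ remains unidentified throughout the paper.

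### 2.2 Optimization errors and potential outcomes

Let $Y(x,T)$ be an agent's potential outcome at assignment $x$ and payment $T$, and write $Y(x)=Y(x,T(x))$. The agent's *type* consists of her plans and her potential outcomes.

**Assumption 2 (Independent optimization error).** The researcher observes $X=X^*+\varepsilon$ and $Y=Y(X)$. The error $\varepsilon$ is independent of the type, and its law is unknown.

Errors of this kind go back to Burtless and Hausman (1978).

A *structure* is a law for the type together with a law for $\varepsilon$. A parameter is *identified* if it takes the same value in all structures that satisfy the stated assumptions and generate the observed law of $(X,Y)$. Our main estimand is the distribution of $Y(x)-Y(0)$ given $\mathcal B$.

### 2.3 Why both errors and bunching are needed

Suppose $Y(x)=A+\beta x$. If $\varepsilon=0$, replacing $(A,\beta)$ by $(A-bX^*,\beta+b)$ leaves the data unchanged.

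Suppose instead that there are errors but no atom, and that $(X,Y)$ is normal with nonsingular covariance $\Sigma$. For any $\beta$, the matrix $\Sigma-\sigma^2(1,\beta)'(1,\beta)$ is positive definite when $\sigma$ is small. Hence every $\beta$ is consistent with independent normal errors.

## 3. Identification of the Dose–Response Function and Treatment Effects

### 3.1 Isolating bunchers

Write
$$\varphi(\omega)=\mathbb E e^{i\omega\varepsilon},\qquad \mu(\omega)=\mathbb E e^{i\omega X^*},\qquad \psi(\omega)=\mathbb E e^{i\omega X}=\mu(\omega)\varphi(\omega).$$
Let $D=-i\,d/d\omega$ and $\hat\rho(\omega)=\int e^{i\omega x}\rho(x)\,dx$. For an integrable function $W$ of the type, put
$$r_W(\omega)=\mathbb E[We^{i\omega X^*}]/\mu(\omega).$$
The first lemma uses the fact that only the atom survives at high frequencies, as in the atomic deconvolution of van Es, Gugushvili, and Spreij (2008).

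**Lemma 1.** *Under Assumptions 1–2, $\mu\to B$ and $r_W\to\mathbb E[W\mid\mathcal B]$ as $|\omega|\to\infty$. If $W(X^*)^j$, $(X^*)^j$, and $\varepsilon^j$ are integrable, then $D^lr_W\to0$ for $1\le l\le j$, and for large $|\omega|$*
$$\mathbb E[WX^je^{i\omega X}]=\sum_{l=0}^j\binom jl\,(D^{j-l}r_W)\,D^l\psi. \tag{1}$$

*Proof.* By Assumption 1, $D^l\mathbb E[We^{i\omega X^*}]$ equals $\mathbf 1\{l=0\}B\,\mathbb E[W\mid\mathcal B]$ plus the Fourier transform of a real integrable function. That transform tends to zero by the Riemann–Lebesgue lemma. The same holds for $W=1$, and the quotient rule gives the limits. Independence gives $\mathbb E[We^{i\omega X}]=r_W\psi$. Applying $D^j$ gives (1). ∎

By (1), two structures that fit the same data but disagree about effects will force $\psi$ to solve a differential equation. The next lemma limits how fast a solution can decay.

**Lemma 2.** *Let $d\ge1$, and let $u\in C^d[\omega_0,\infty)$ satisfy $D^du=\sum_{l<d}c_lD^lu$ with bounded functions $c_l$. If $e^{\lambda\omega}u(\omega)\to0$ for every $\lambda$, then $u\equiv0$.*

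*Proof.* Let $V=\sum_{l<d}|D^lu|^2$. The equation gives $|V'|\le KV$ for some constant $K$. Hence $V(\omega)\ge V(\omega_1)e^{-K(\omega-\omega_1)}$ whenever $\omega\ge\omega_1\ge\omega_0$.

Let $\|\cdot\|$ be the supremum norm on an interval of length one. The standard interpolation inequality states that, for $l<d$ and every $\delta>0$,
$$\|D^lu\|\le\delta\|D^du\|+C_\delta\|u\|.$$
Substituting the equation and taking $\delta$ small gives $\max_{l<d}\|D^lu\|\le C\|u\|$, with $C$ independent of the interval. So $V$ decays faster than every exponential, which forces $V(\omega_1)=0$ for every $\omega_1$. ∎

### 3.2 Point identification

**Assumption 3 (Outcomes).** Potential outcomes are
$$Y(x,T)=g(x)+A+Sx+\Lambda T .$$
The function $g$ is unknown, continuous, and differentiable at zero. The coefficients $(A,S,\Lambda)$ are part of the type. The variables $S$ and $\Lambda$ are bounded, and $A$, $X^*$, and $\varepsilon$ have finite moments of all orders.

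Curvature is common to all agents. Levels, marginal effects of the assignment, and marginal effects of the transfer are individual. Their dependence on each other and on the plan is arbitrary, and need not be smooth or monotone.

**Assumption 4 (Smooth errors).** For some $C,c>0$ and $\gamma>1$, $|\varphi(\omega)|\le Ce^{-c|\omega|^\gamma}$. The support of $\varphi$ is unbounded.

This holds when $\varepsilon$ is the sum of a nondegenerate normal variable and an independent variable $\xi$ with $\mathbb Ee^{a|\xi|}<\infty$ for some $a>0$. In that case $\varphi$ is analytic, so its zeros are isolated. Because $\mu\to B>0$, Assumption 4 holds for $\varphi$ exactly when it holds for $\psi$. It is therefore a property of the observed law.

**Theorem 1 (Identification from a single kink).** *Under Assumptions 1–4, the law of $(X,Y)$ identifies:*

1. *the function $g$ on all of $\mathbb R$, up to an affine term that can be absorbed in $(A,S)$;*
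2. *the law among bunchers of the random function $\{Y(x)-Y(0)\}_{x\ge0}$, and that of $\{Y(x)-Y(0)\}_{x\le0}$;*
3. *the mean effect $\mathbb E[Y(x,T)-Y(0,0)\mid\mathcal B]$ for every $(x,T)$, on or off the schedule;*
4. *the mean transfer effect $\mathbb E[\Lambda\mid X=x]$ for almost every $x$.*

***Intuition.*** Errors blur selection, so selection can change the distribution of $Y$ given $X=x$ only in an extremely smooth way. Causal effects act on realized $X$ and are not blurred. This separates the two up to a polynomial. The randomization among bunchers then determines the polynomial.

*Proof.* Let tildes mark a second structure with the same law of $(X,Y)$. Put $S^-=S+t\Lambda$ and $S^+=S+(t+\Delta t)\Lambda$. Then $Y(x)=g(x)+A+S^\pm x$ for $\pm x\ge0$.

*Step 1: entire functions.* By Fourier inversion and Assumption 4, $\varepsilon$ has a density $f_\varepsilon$ that extends to an entire function satisfying
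$$|f_\varepsilon(z)|\le C'\exp\big(C'|\operatorname{Im}z|^{\gamma/(\gamma-1)}\big).$$
For real $s$ and complex $z$, define
$$P(s,z)=\mathbb E\big[e^{is(A+S^+z)}f_\varepsilon(z-X^*)\big].$$
Since $S^+$ is bounded, $P$ is jointly continuous and each $P(s,\cdot)$ is entire of finite order. The same holds for $\tilde P$. At $s=0$, both equal the density $f_X$ of $X$.

On $(0,\infty)$, the complex measure $\mathbb E[e^{isY};X\in dx]$ has the continuous density $e^{isg(x)}P(s,x)$. Therefore
$$e^{is(g-\tilde g)(x)}P(s,x)=\tilde P(s,x),\qquad x\ge0,\ s\in\mathbb R. \tag{2}$$

*Step 2: $g-\tilde g$ is a polynomial on $[0,\infty)$.* The zeros of $f_X$ are isolated, so we can choose $x_0>0$ with $f_X(x_0)\ne0$. By continuity there are $s_0>0$ and a disc $U$ centered at $x_0$, inside the right half-plane, such that $P\ne0$ and $|\tilde P/P-1|<1$ on $[0,s_0]\times U$. Using the principal logarithm, define the holomorphic function
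$$H(z)=\frac1{is_0}\operatorname{Log}\frac{\tilde P(s_0,z)}{P(s_0,z)},\qquad z\in U .$$
Fix a real $x\in U$. By (2), $\operatorname{Log}(\tilde P/P)(s,x)$ and $is(g-\tilde g)(x)$ are continuous logarithms of the same function of $s\in[0,s_0]$. Both vanish at $s=0$, so they coincide. Thus $H=g-\tilde g$ on $U\cap\mathbb R$. By the identity theorem, for every real $s$,
$$e^{isH(z)}P(s,z)=\tilde P(s,z) \tag{3}$$
on $U$. For $0<s\le s_0$, logarithmic differentiation gives
$$isH'=\frac{\partial_z\tilde P}{\tilde P}-\frac{\partial_zP}{P}.$$
The right side is meromorphic on $\mathbb C$, with only simple poles and integer residues. So $H'$ has a meromorphic continuation to $\mathbb C$, which is unique and hence does not depend on $s$. Any residue $\varrho$ of $H'$ satisfies $is\varrho\in\mathbb Z$ for all $s\in(0,s_0]$, so $\varrho=0$. Thus $H$ extends to an entire function, and (3) holds on $\mathbb C$.

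It follows that $P(s_0,\cdot)$ and $\tilde P(s_0,\cdot)$ have the same zeros with the same multiplicities. By Hadamard's factorization theorem, two nonzero entire functions of finite order with the same zeros differ by the exponential of a polynomial. Hence $H$ is a polynomial. Its coefficients are real because it is real on $U\cap\mathbb R$.

Comparing (2) and (3) for small $s$ gives $g-\tilde g=H$ at each $x\ge0$ with $f_X(x)\neq0$. By continuity this holds on all of $[0,\infty)$.

*Step 3: the polynomial is affine.* Multiply (3) by $e^{i\omega x}$ and integrate over the whole real line. This gives
$$\big(X,\ H(X)+A+S^+X\big)\overset{d}{=}\big(\tilde X,\ \tilde A+\tilde S^+\tilde X\big). \tag{4}$$
In particular,
$$\mathbb E[H(X)e^{i\omega X}]=\mathbb E[(\tilde A+\tilde S^+\tilde X)e^{i\omega\tilde X}]-\mathbb E[(A+S^+X)e^{i\omega X}].$$
The left side is $H(D)\psi$. By Lemma 1, for large $\omega$ the right side is a combination of $\psi$ and $D\psi$ with bounded coefficients. If $\deg H\ge2$, Lemma 2 shows that $\psi$ vanishes for all large $\omega$. Since $\psi(-\omega)=\overline{\psi(\omega)}$, this contradicts Assumption 4.

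The same argument with $S^-$ shows that $g-\tilde g$ is affine on $(-\infty,0]$. It is differentiable at zero, so it is affine on $\mathbb R$. This proves part 1.

Move this affine term from $g$ into $(A,S)$, which changes no potential outcome. Now $g=\tilde g$, and for both signs
$$(X,\ A+S^\pm X)\overset d=(\tilde X,\ \tilde A+\tilde S^\pm\tilde X). \tag{5}$$

*Step 4: the slopes.* Let $m\ge1$. The binomial theorem and Lemma 1 give, for large $\omega$,
$$\mathbb E[(A+S^\pm X)^me^{i\omega X}]=\big(\mathbb E[(S^\pm)^m\mid\mathcal B]+o(1)\big)D^m\psi+\sum_{l<m}O(1)\,D^l\psi .$$
By (5), the left side is the same in both structures. Suppose the two values of $\mathbb E[(S^\pm)^m\mid\mathcal B]$ differed. Subtracting and dividing by the leading coefficient would give an equation covered by Lemma 2, again contradicting Assumption 4.

So all these moments agree. Bounded variables are determined by their moments, so the laws of $S^+$ and of $S^-$ among bunchers agree across the structures. This proves part 2.

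The means of $S^+$ and $S^-$ determine those of $S$ and $\Lambda$, which proves part 3. Finally, take conditional means given $X=x$ in (5) and subtract the two signs. The result, $x\,\Delta t\,\mathbb E[\Lambda\mid X=x]$, agrees across the structures. This proves part 4. ∎

At the threshold, part 4 corresponds to the regression kink estimand of Card et al. (2015). Parts 1–3 concern the effect of the running variable itself, which that design leaves unidentified.

### 3.3 Identification of policy effects

Now let the threshold $x^*$ vary, with no income effects on plans. The plan becomes $\operatorname{median}(X_1,x^*,X_0)$ and the schedule becomes $tx+\Delta t\max(x-x^*,0)$. Let $\bar Y(x^*)$ be the resulting population mean outcome, and let $G(x)=\mathbb E[Y(x)-Y(0)\mid\mathcal B]$.

**Corollary 1 (Moving the threshold).** *Suppose Assumptions 1–3 hold, $g$ is Lipschitz, and $\varepsilon$ is centered normal with unknown variance $\sigma^2>0$. Then*
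$$\bar Y'(0)=B\,\mathbb E[G'(\varepsilon)]-\Delta t\,\mathbb E[\Lambda\mathbf 1\{X>0\}],$$
*and this quantity is identified.*

*Proof.* Almost surely $X_0$, $X_1$, and $X$ are nonzero and $g$ is differentiable at $X$. An agent's outcome then has derivative
$$\mathbf 1_{\mathcal B}\,Y'(\varepsilon)-\Delta t\,\Lambda\mathbf 1\{X>0\}$$
with respect to $x^*$ at zero. The difference quotients are bounded, so dominated convergence and Assumption 2 give the formula.

Theorem 1 identifies $G$ and the second term. Lemma 1 gives $\sigma^2=-2\lim\omega^{-2}\log|\psi(\omega)|$ and $B=\lim e^{\sigma^2\omega^2/2}\psi(\omega)$. ∎

Lu, Wang, and Xie compare the kink with the linear schedule $tx$. Under that schedule the realized assignment is $X^{cf}=X_0+\varepsilon$. For a group $\mathcal G$ defined by type, such as bunchers or a window of shifters, the corresponding total effect is
$$\tau_{\mathcal G}=\mathbb E[Y(X,T(X))-Y(X^{cf},tX^{cf})\mid\mathcal G].$$

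**Corollary 2 (No outcome placebo is needed).** *Suppose Assumptions 1–4 hold, $S$ and $\Lambda$ are constants, and $g(X)$ and $g(X^{cf})$ are integrable. Then $\tau_{\mathcal G}$ is identified whenever the marginal laws of $X$ and $X^{cf}$ in $\mathcal G$ are.*

*Proof.* The function $F(x,T)=Y(x,T)-Y(0,0)$ is common to all agents and is identified by Theorem 1. Moreover, $\tau_{\mathcal G}=\mathbb E[F(X,T(X))\mid\mathcal G]-\mathbb E[F(X^{cf},tX^{cf})\mid\mathcal G]$. ∎

## 4. Identification under General Error Distributions

### 4.1 Informative errors

We now drop Assumption 4 and replace Assumption 3 with linear responses.

**Assumption 5 (Linear responses).** $Y(x)=A+Sx$, where $A$, $S$, $X^*$, $SX^*$, and $\varepsilon$ are integrable.

Let $\mathcal A$ be the set of functions that agree, for all large $|\omega|$, with $c+\hat\rho(\omega)$ for some real $c$ and real integrable $\rho$. The constant $c$ is the limit at infinity. The set $\mathcal A$ is closed under sums and products.

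It also contains the reciprocal of every member with $c\ne0$, by Wiener's argument. Subtracting from $\rho$ its convolution with a sufficiently concentrated Fejér kernel makes $\|\rho\|_1<|c|$ and leaves $\hat\rho$ unchanged at large $|\omega|$. A geometric series then gives the reciprocal.

Call the error law *uninformative* if, for some $a\in\mathcal A$,
$$D\varphi(\omega)=a(\omega)\varphi(\omega)\quad\text{for all large }|\omega|. \tag{6}$$
Otherwise call it *informative*. Since $D\mu/\mu\in\mathcal A$, condition (6) holds for $\varphi$ exactly when it holds for the observed $\psi$.

**Theorem 2 (Exact criterion).** *Maintain Assumptions 1, 2, and 5.*

1. *If the error law is informative, $\mathbb E[S\mid\mathcal B]$ is identified. The error law need not be known.*
2. *If it is uninformative, then for every real $\beta$ there are two structures with that error law, one with $S\equiv0$ and one with $S\equiv\beta$, that generate the same law of $(X,Y)$.*

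***Intuition.*** At a high frequency, the phase $e^{i\omega X^*}$ is constant for bunchers and averages out for everyone else. Hence $\cos\omega X$ and $\sin\omega X$ act as instruments for the bunchers. Condition (6) is the failure of their first stage.

### 4.2 Examples

Under (6), either $\varphi$ vanishes for all large $\omega$, or it has no large zeros and $\log|\varphi(\omega)|=o(\omega)$.

- Normal and logistic errors are informative because $\varphi$ decays at least exponentially.
- Uniform and triangular errors are informative because $\varphi$ has arbitrarily large isolated zeros.
- Discrete errors with at least two values are informative. For every $c$, the function $D\varphi-c\varphi$ is almost periodic and nonzero, so it cannot tend to zero.
- Sharp bunching is uninformative, with $a=0$.
- Standard Laplace errors are uninformative, with $c=0$ and $\rho(x)=\operatorname{sgn}(x)e^{-|x|}$.

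### 4.3 Proof of Theorem 2

*Part 1.* By Lemma 1, for large $|\omega|$,
$$\mathbb E[Ye^{i\omega X}]=(r_A+Dr_S)\psi+r_SD\psi.$$
The proof of that lemma and the closure properties above show that $r_A$, $r_S$, and $Dr_S$ belong to $\mathcal A$. For two structures with the same observed law, subtraction gives $(r_S-\tilde r_{\tilde S})D\psi=b\psi$ with $b\in\mathcal A$.

If the mean slopes differ, $r_S-\tilde r_{\tilde S}$ has a nonzero limit and so has a reciprocal in $\mathcal A$. Then $\psi$, and hence $\varphi$, satisfies (6).

*Part 2.* Let $\ell_0$ be the law of $(\varepsilon,0)$ and $\ell_1$ the law of $(\varepsilon,\beta\varepsilon)$. It suffices to find finite positive measures $\nu_0',\nu_1'$ on $\mathbb R^2$ such that
$$\nu_0'*\ell_0=\nu_1'*\ell_1. \tag{7}$$
Each must have finite first moments, and a first marginal made of an atom at zero and a density. By (7) the two masses are equal. After normalization, take $\nu'_j$ to be the law of $(X^*,A+SX^*)$, with $S=0$ for $j=0$ and $S=\beta$ for $j=1$. Then (7) says that the observed laws coincide.

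We first match high frequencies. Write $a=c+\hat\rho$ in (6). Take a real Schwartz function $K$ with $\hat K=1$ on $[-1,1]$, and put
$$Q(x,y)=\rho(x)\,\frac{K(y-\beta x)-K(y)}{x}.$$
The mean value theorem for $|x|\le1$ and the triangle inequality for $|x|>1$ give
$$\int(1+|x|+|y|)\,|K(y-\beta x)-K(y)|\,dy\le C|x|.$$
So $|Q|$ is integrable and has finite first moments. For $|s|\le1$,
$$\hat Q(\omega,s)=\int\rho(x)e^{i\omega x}\,\frac{e^{i\beta sx}-1}{x}\,dx=i\int_0^{\beta s}\hat\rho(\omega+v)\,dv .$$
Solving (6) therefore gives, for $|s|\le1$ and all large $|\omega|$,
$$\varphi(\omega+\beta s)=\varphi(\omega)\exp\{ic\beta s+\hat Q(\omega,s)\}. \tag{8}$$

Split $Q=Q_+-Q_-$ into positive and negative parts, and let $E_\pm=\sum_{m\ge0}Q_\pm^{*m}/m!$. Each $E_\pm$ is a unit atom at the origin plus a nonnegative integrable function with finite first moments. Its Fourier transform is $\exp\hat Q_\pm$.

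Take a Schwartz probability density $k$ whose Fourier transform is supported in $[-1,1]$, and define
$$\nu_0=E_+*\big(\delta_0\otimes k(\cdot-c\beta)\big),\qquad \nu_1=E_-*(\delta_0\otimes k).$$
These measures have first marginals of the required form. Moreover,
$$\hat\nu_0\hat\ell_0-\hat\nu_1\hat\ell_1=\hat k(s)\big[e^{ic\beta s+\hat Q_+}\varphi(\omega)-e^{\hat Q_-}\varphi(\omega+\beta s)\big].$$
By (8), this difference has compact support.

We now repair the low frequencies while preserving positivity. Take a real Schwartz function $J$ on $\mathbb R^2$ with $\hat J=1$ on that compact set. Then
$$(\nu_0-J*\nu_0)*\ell_0=(\nu_1-J*\nu_1)*\ell_1.$$
Choose $R$ so that both $\ell_0$ and $\ell_1$ give mass at least $1/2$ to the centered ball of radius $R$. Let $J^\sharp(u)=2\sup_{|v|\le R}|J(u+v)|$. This function decays rapidly, and $J^\sharp*\ell_j\ge|J|$ for $j=0,1$. With $\chi=J^\sharp*(\nu_0+\nu_1)$, set
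$$\nu_0'=\nu_0-J*\nu_0+\chi*\ell_1,\qquad \nu_1'=\nu_1-J*\nu_1+\chi*\ell_0 .$$
These measures satisfy (7). Each $\nu_j'-\nu_j$ is a nonnegative integrable function with finite first moments, so the remaining requirements hold. ∎

## 5. Estimation and Inference

Theorems 1 and 2 use arbitrarily high frequencies and restrict how responses differ across agents. This section uses only observations near the kink. Each agent may have her own nonlinear response, and the error may have any shape inside the diffuse window.

### 5.1 Model and estimand

Let $M(x)=\mathbb E[Y(x)\mid\mathcal B]$, and let $f^*$ be the density of the absolutely continuous part of $X^*$. Fix an integer $r\ge1$ and constants $L\ge2$ and $\kappa\in(0,1)$.

**Assumption 6 (Local regularity).**

1. $|\varepsilon|\le h$ for a known $h$, $\operatorname{Var}\varepsilon\ge\kappa h^2$, and $|Y(x)|\le1$.
2. $M$ is $L$-Lipschitz on $[-h,h]$.
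3. For $|x|\le2h$ and $0<|z|\le3h$, each of the functions
$$N_1(x,z)=f^*(z),\qquad N_Y(x,z)=\mathbb E[Y(x)\mid X^*=z]\,f^*(z)$$
has the form $p(x,z)+B\,q_{\operatorname{sgn}z}(x,z)$. On the closed rectangle, $p$ and its partial derivatives up to order $r$ are continuous and bounded by $L$. The functions $q_\pm$ are bounded by $L$ and $L$-Lipschitz.

Part 3 lets the density and the selection of plans jump at the kink. The factor $B$ is the natural scale for the jump. Indeed, the densities of $X_1$ and $X_0$ differ by the derivative of the bunching mass with respect to the threshold. When $B$ is bounded away from zero, part 3 amounts to Lipschitz continuity on each side.

Let $\mathcal P(h,B)$ be the class of structures with bunching mass $B$ that satisfy Assumptions 1, 2, and 6. The estimand is the regression slope one would obtain if bunchers could be recognized:
$$\theta=\frac{\operatorname{Cov}(\varepsilon,M(\varepsilon))}{\operatorname{Var}\varepsilon}=\int M'(x)\,\frac{\mathbb E[(\varepsilon-\mathbb E\varepsilon)\mathbf 1\{\varepsilon>x\}]}{\operatorname{Var}\varepsilon}\,dx .$$
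The weights are nonnegative and integrate to one (Yitzhaki, 1996). So $\theta$ is an average marginal causal effect for bunchers, and $|\theta|\le L$.

### 5.2 Estimator

The estimator has three steps.

1. *Weights.* Define functions $w_0,w_1,w_2,v$ supported on $[-2,2]$. On $[-1,1]$, set $w_j(y)=y^j$ and $v=0$. On each of $[-2,-1)$ and $(1,2]$, let them be the polynomials of degree below $r$ determined by
$$\int_0^2w_jy^l\,dy=\int_{-2}^0w_jy^l\,dy=0,\qquad \int_0^2vy^l\,dy=-\int_{-2}^0vy^l\,dy=\mathbf 1\{l=0\}$$
for $0\le l<r$. Thus $w_j$ measures a moment of the excess mass over one-sided polynomial extrapolations, and $v$ measures the jump between the extrapolations.

2. *Excess moments.* For a weight $w$ and $W\in\{1,Y\}$, write
$$\langle wW\rangle=\frac{\sum_iw(X_i/h)W_i}{\sum_iw_0(X_i/h)}.$$
Compute
$$\hat m=\langle w_1\rangle,\quad \hat V=\langle w_2\rangle-\hat m^2,\quad \hat C=\langle w_1Y\rangle-\hat m\langle w_0Y\rangle,\quad \hat J=\langle vY\rangle-\langle v\rangle\langle w_0Y\rangle .$$

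3. *Corrected slope.* Set
$$\hat\theta=\frac{\hat C+\tfrac12\hat J\,(\hat V-\hat m^2)}{h\hat V}, \tag{9}$$
truncated to $[-L,L]$, with $\hat\theta=0$ if a denominator vanishes.

The term $\hat C/(h\hat V)$ regresses $Y$ on $X$ within the excess mass. That regression alone is biased, because errors carry non-bunchers across the threshold and turn their jump in selection into an apparent slope. The term in $\hat J$ removes this bias to first order.

### 5.3 Optimal rate

**Theorem 3 (Minimax rate).** *For $n\ge1$ independent observations, $0<h\le1/12$, and $0<B\le1/2$, let*
$$R=\min\Big\{1,\ h+\frac{h^r}{B}+\frac{\sqrt{B+h}}{Bh\sqrt n}\Big\}.$$
*There are constants $c,C>0$, depending only on $(r,L,\kappa)$, such that*
$$cR\ \le\ \inf_{\check\theta}\sup_{\mathcal P(h,B)}\mathbb E|\check\theta-\theta|\ \le\ \sup_{\mathcal P(h,B)}\mathbb E|\hat\theta-\theta|\ \le\ CR,$$
*where the infimum is over all estimators. The lower bound holds even if the laws of $\varepsilon$ and $X^*$ are known.*

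***Intuition.*** Large errors mix bunchers with dissimilar agents, while small errors provide little experimental variation. For fixed $B$ the rate is $h+1/(h\sqrt n)$. For a small kink with $B\asymp h$ and $r\ge2$, it is $h+(nh^3)^{-1/2}$. The second term is the usual sampling error of a regression derivative.

*Proof of the upper bound.* Put $\eta=h+h^r/B$ and $\nu=\sqrt{B+h}/(B\sqrt n)$. Because of truncation, we may assume that $\eta$ and $\nu/h$ are below a small constant. Let $e=\varepsilon/h$, $m_j=\mathbb Ee^j$, $M_Y=M$, and $M_1=1$. By Assumption 2, for each weight $w$,
$$\mathbb E[w(X/h)W]=B\,\mathbb E[w(e)M_W(he)]+h\int w(y)\,\mathbb E\,N_W(hy,hy-\varepsilon)\,dy .$$

Each weight annihilates polynomials of degree below $r$. By Taylor's theorem, the part $p$ of $N_W$ contributes $O(h^{r+1})$. The other part equals
$$B\big[q_-(0,0)+J_W\mathbf 1\{y>e\}+O(h)\big],\qquad J_W=q_+(0,0)-q_-(0,0).$$
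Since $\int w=0$, $\int_e^2w_j=-e^{j+1}/(j+1)$, and $\int_e^2v=1$, we obtain
$$\begin{aligned}B^{-1}\mathbb E[w_j(X/h)W]&=\mathbb E[e^jM_W(he)]-\frac{hJ_Wm_{j+1}}{j+1}+O(h\eta),\\ B^{-1}\mathbb E[v(X/h)W]&=hJ_W+O(h\eta).\end{aligned} \tag{10}$$

The estimator is unchanged when a constant is subtracted from $Y$. Subtract $M(0)$, and put $J_*=J_Y-M(0)J_1$. All expressions in (10) that involve the centered outcome are then $O(h)$. The population versions of the four statistics satisfy
$$\bar m=m_1+O(h),\qquad \bar V=\operatorname{Var}e+O(h),\qquad \bar J=hJ_*+O(h\eta),$$
$$\bar C=\operatorname{Cov}(e,M(he))-hJ_*\big(\tfrac12m_2-m_1^2\big)+O(h\eta).$$
Since $\bar V-\bar m^2=m_2-2m_1^2+O(h)$, the terms in $J_*$ cancel in the numerator of (9). Also $\operatorname{Cov}(e,M(he))=h\theta\operatorname{Var}e$ and $\operatorname{Var}e\ge\kappa$. So the population version of (9) is $\theta+O(\eta)$.

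Before truncation, $h\hat\theta$ is a fixed rational function of seven sample means, each divided by $B$. By (10), their population values are bounded and the denominators are bounded away from zero. The function is therefore uniformly Lipschitz on a ball of fixed radius around those values.

Each summand is bounded and vanishes unless $|X|\le2h$, an event of probability at most $B+12Lh$. So each normalized mean has variance $O(\nu^2)$. By Chebyshev's inequality, the means leave the ball with probability $O(\nu^2)$. Hence $\mathbb E|\hat\theta-\theta|=O(\eta+\nu/h+\nu^2)=O(R)$.

*Proof of the lower bound.* Fix a smooth even density $k$ supported in $[-1,1]$ with variance at least $\kappa$. Give $\varepsilon$ the density $k_h(x)=k(x/h)/h$. Let $f^*=1$ on $[-3h,3h]$, and spread the remaining mass outside that interval. On $[-h,h]$, bunchers then contribute density $Bk_h$ to $X$, and non-bunchers contribute density one.

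Let outcomes be binary, obtained by comparing one independent uniform variable with a mean function. For $a>0$ below a small constant and $b(y)=yk(y)$, consider three structures. The bunchers' means are extended as constants outside $[-h,h]$.

| Structure | Bunchers' mean at $x$ | Non-bunchers' mean at $x$ | $\theta$ |
|---|---|---|---|
| $P_0$ | $1/2$ | $1/2$ | $0$ |
| $P_1$ | $1/2+ax$ | $1/2$ | $a$ |
| $P_2$ | $1/2+ax$ | $1/2-aB\,b(x/h)$ | $a$ |

Both $P_0$ and $P_1$ belong to $\mathcal P(h,B)$. So does $P_2$ when $a\le c'h$, by placing the perturbation in $q_\pm$. It also belongs when $a\le c'\min\{1,h^r/B\}$, by placing the perturbation in $p$.

Since $axBk_h(x)=aBb(x/h)$, the structures $P_2$ and $P_0$ generate the same data. This gives a lower bound of order $\min\{1,\eta\}$.

For one observation,
$$\chi^2(P_1,P_0)=4\int\frac{a^2x^2B^2k_h^2}{1+Bk_h}\,dx\le C'a^2h^2\min\Big\{B,\frac{B^2}h\Big\}\le\frac{2C'a^2h^2B^2}{B+h}.$$
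Take $a=c'\min\{1,\nu/h\}$ with $c'$ small. The total variation distance between the two samples is at most $\frac12\{(1+\chi^2)^n-1\}^{1/2}\le\frac12$. Le Cam's two-point bound says that the larger of the two risks is at least $a/2$ times one minus this distance. It is therefore at least $a/4$. The larger of our two lower bounds has order $R$. ∎

By Markov's inequality, $\hat\theta\pm CR/\alpha$ covers $\theta$ with probability at least $1-\alpha$, uniformly over the class. The proof also shows that the worst-case width of the identified set has exact order $\min\{1,h+h^r/B\}$. This is the cost of leaving individual responses unrestricted.

## 6. Extensions and Sensitivity

**Other frictions.** Theorems 1 and 2 do not use the formula for the plan. Inattention and adjustment costs that depend on the type can be absorbed in $X^*$, provided Assumption 1 still holds. If the error law varies with observed covariates, all results apply within covariate cells.

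**What independence excludes.** The error must change the actual assignment and must affect $Y$ only through that assignment and its payment. Pure measurement error does not qualify. Neither does an illness that raises medical spending and also harms health directly. Agents who fully anticipate continuously distributed errors face a smooth expected schedule, so their plans need not have an atom. That model is not covered.

**Diagnostics.** A predetermined covariate is an outcome with $\theta=0$. Applying (9) to such covariates gives a balance check for Assumption 2.

**Limits.** Theorem 1 uses analytic continuation, and we claim no estimation rate for effects far from the kink. The effect of removing the kink altogether still requires information about the counterfactual assignment distribution, as Corollary 2 makes explicit.

## 7. Conclusion

Under sharp bunching, a single kink cannot separate the effect of the assignment variable from unrestricted selection. Independent optimization errors can, because they randomize the assignment among agents who share a plan. With smooth errors, one cross-section identifies bunchers' distribution of causal effects at every dose. With normal errors, it also identifies the consequence of marginally moving the threshold. For linear responses, condition (6) describes exactly when identification can fail. For unrestricted responses, the corrected excess-mass regression is rate optimal.
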